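\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Bombieri's constants and the second variation of the Koebe function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the least constant $c_n$ such that $n-\Re a_n\le c_n(2-\Re a_2)$ for every normalized univalent function in the unit disk. We show that
\[
c_n=\frac{n^3}{4}\left(\log n+\gamma+\log 4-\frac{25}{12}\right)+O\left(\frac{n^3}{\log n}\right),
\]
where $\gamma$ is Euler's constant. This answers the question about the size of these constants in Problem 6.3 of Hayman's collection. For all sufficiently large $n$ we find $c_n$ exactly. It is the supremum of a quotient of two explicit quadratic forms, and it is the reciprocal of the corresponding local Bombieri number. Thus, for these $n$, an inequality of the above form that holds near the Koebe function holds on the whole class.
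\end{abstract}

\section{Introduction}

This paper concerns the rate at which the $n$-th coefficient of a univalent function can move away from $n$ as its second coefficient moves away from $2$.

Let $S$ be the class of univalent functions $f(z)=z+a_2z^2+\cdots$ in the unit disk $\mathbb D$, and let $K(z)=z/(1-z)^2$ be the Koebe function. Bombieri \cite{bombieri:1963} proved that there are finite constants $c_n$ with
\begin{equation}\label{E:bombieri}
|n-\Re a_n|\le c_n(2-\Re a_2),\quad f\in S.
\end{equation}
We let $c_n$ be the least such constant. By de Branges' theorem $|a_n|\le n$, \cite{debranges:1985}, the absolute value may be dropped. Problem 6.3 in Hayman's collection of 1967, see \cite{hayman.lingham:2019}, asks for the size of $c_n$, and also whether a similar inequality holds with moduli in place of real parts. Bshouty \cite{bshouty:1984} answered the second question affirmatively, and \cite{aharonov.bshouty:2016} has an account of the history. As to the first question, the rotations of $K$ show that $c_n\ge n(n-1)^2/2$, but to our knowledge the order of growth of $c_n$ has not been determined.

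More is known about the local version of the problem, which asks for the Bombieri number
\[
\sigma_n=\liminf_{f\to K}\frac{2-\Re a_2}{n-\Re a_n}.
\]
Here $f\to K$ locally uniformly in $S\setminus\{K\}$, and clearly $c_n\ge1/\sigma_n$. A conjecture in \cite{bombieri:1967} predicted that $1/\sigma_n=(n^3-n)/6$. Greiner and Roth \cite{greiner.roth:2001} disproved it by showing that $1/\sigma_3=4e/(e-1)$. Prokhorov and Vasil'ev \cite{prokhorov.vasilev:2005} computed $\sigma_4$, and Leung \cite{leung:2016} showed that the predicted value is wrong for every $n\ge3$, see also \cite{efraimidis:2016}. In a different direction, global comparisons between the coefficients of index $n$ and $2n-1$ are the basis of recent work on Zalcman's conjecture, see \cite{zhang:2026} and the references there.

We show that $c_n$ is asymptotic to $\frac14n^3\log n$, and we find the next term. We obtain this from an exact result. For all large $n$ the global constant $c_n$ equals the local constant $1/\sigma_n$, and both are given by an explicit extremal problem for real sequences. The threshold for $n$ that our proof yields is very large, and we do not decide whether $c_n=1/\sigma_n$ for every $n$.

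The second variation alone cannot give an upper bound for $c_n$. It describes $a_n$ only in a neighborhood of $K$ that depends on $n$, whereas for the functions that compete in \eqref{E:bombieri} the argument of $a_n$ may be of order one. We apply the Grunsky inequalities to the square root transform of $f$, with a test function adapted to $n$. This bounds the difference of the two sides of \eqref{E:bombieri} from below by a second variation plus a remainder, uniformly in $n$. The main part of the remainder is $n(\cos x-1+x^2/2)$, where $x$ is essentially the argument of $a_n$, and so it has the right sign.

Several of our tools are classical. The second variation of $K$ was developed by Duren and Schiffer \cite{duren.schiffer:1962} and by Bombieri \cite{bombieri:1967}, and Leung \cite{leung:2016} analyzed it by means of orthogonal polynomials. The Grunsky inequalities were used near $K$, for fixed $n$, by Garabedian, Ross and Schiffer \cite{grs:1965}. The idea of exponentiating them is due to FitzGerald \cite{fitzgerald:1972}.

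Section~\ref{S:prelim} contains notation and the form of the Grunsky inequalities that we need. In Section~\ref{S:constants} we state the main results, Theorems~\ref{T:local} and \ref{T:global}, and derive the asymptotic formula. In Section~\ref{S:second} we compute the second variation and prove Theorem~\ref{T:local}. Section~\ref{S:global} is devoted to the proof of Theorem~\ref{T:global}.

\section{Preliminaries}\label{S:prelim}

Let $\mathcal D$ be the Hilbert space of functions $\varphi(z)=\sum_{k\ge1}\varphi_kz^k$ with
\[
\|\varphi\|^2=\sum_{k\ge1}k|\varphi_k|^2<\infty,
\]
and denote its inner product by $(\cdot,\cdot)$. Let $\mathcal D_0$ consist of the odd functions in $\mathcal D$ with real coefficients. For a power series $F$ in one or two variables, $F^*$ is the series with conjugate coefficients. The letter $C$ stands for positive absolute constants that may change from line to line, and the constants implied by $O(\cdot)$ are absolute as well.

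Put $J(z)=z+1/z$. For $f\in S$ the function
\[
H(z)=\bigl(-f(-z^2)\bigr)^{-1/2}=\frac1z+\frac{a_2}{2}z+\cdots
\]
is odd and univalent in $\mathbb D\setminus\{0\}$, and $H=J$ if $f=K$. We write
\[
u=H-J=p+iq,\qquad \varepsilon=2-\Re a_2=-2p_1,
\]
where $p$ and $q$ have real coefficients. For $\varphi$ analytic in $\mathbb D$ set
\begin{equation}\label{E:Y}
Y_\varphi(z,\zeta)=\frac{\varphi(z)-\varphi(\zeta)}{J(z)-J(\zeta)}
=-\frac{z\zeta}{1-z\zeta}\cdot\frac{\varphi(z)-\varphi(\zeta)}{z-\zeta}.
\end{equation}
By univalence $1+Y_u$ has no zeros in $\mathbb D^2$. Hence we can define
\[
X=\log(1+Y_u)=\sum_{j,k\ge1}X_{jk}z^j\zeta^k=A+iB,
\]
where $A$ and $B$ have real coefficients. Note that $X_{jk}=X_{kj}$ and $X_{1k}=-u_k$, and that $X_{jk}=0$ if $j+k$ is odd.

\begin{theorem}[Grunsky inequalities, {\cite[Section 4.3]{duren:1983}}]
Define $g_{jk}$ by
\[
\log\frac{H(z)-H(\zeta)}{1/z-1/\zeta}=-\sum_{j,k\ge1}g_{jk}z^j\zeta^k.
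\]
Then the matrix $[\sqrt{jk}\,g_{jk}]$ is a contraction on $\ell^2$.
\end{theorem}

We have $X_{jk}=\delta_{jk}/k-g_{jk}$. Therefore
\begin{equation}\label{E:Xbound}
|X(z,\zeta)|\le2\log\frac1{1-r^2},\quad |z|,|\zeta|\le r<1,
\end{equation}
and, for every real sequence $(\xi_j)$ that decays exponentially,
\begin{equation}\label{E:grunsky}
\sum_kk\Bigl|\sum_jX_{jk}\xi_j\Bigr|^2\le2\sum_{j,k}A_{jk}\xi_j\xi_k.
\end{equation}
In particular $[A_{jk}]$ is positive semidefinite. The choice $\xi=(1,0,0,\dots)$ gives the area theorem in the form
\begin{equation}\label{E:area}
\|p\|^2+\|q\|^2=\|u\|^2\le\varepsilon.
\end{equation}

By a {\it test function} we mean an even function $W$ that is analytic in a neighborhood of $[-2,2]$ and real on this interval. By way of $w=J(z)$, a function $\varphi$ analytic in $\mathbb D$ becomes a function of $w$ outside $[-2,2]$. We set
\[
\langle W,\varphi\rangle=\frac1{2\pi i}\oint W(w)\,\varphi\ dw.
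\]
The integral is over a positively oriented ellipse $J(\{|z|=r\})$ on and inside of which $W$ is analytic. For $\varphi\in\mathcal D$ let $\tilde\varphi(\theta)=\sum\varphi_k\sin k\theta$. Shrinking the ellipse gives
\begin{equation}\label{E:pairing}
\langle W,\varphi\rangle=\frac2\pi\int_0^\pi W(2\cos\theta)\tilde\varphi(\theta)\sin\theta\ d\theta.
\end{equation}
Thus $\langle1,\varphi\rangle=\varphi_1$. The numbers $\langle W,z^k\rangle$ are real, decay exponentially, and vanish for even $k$. For $F$ analytic in $\mathbb D^2$ we write $F[W]$ for the function $\zeta\mapsto\langle W,F(\cdot,\zeta)\rangle$, and we put $F[W,W]=\langle W,F[W]\rangle$.

Define the operator $T_W$ by
\[
\widetilde{T_W\varphi}(\theta)=W(2\cos\theta)\tilde\varphi(\theta).
\]
Multiplication by a smooth function is bounded on the Sobolev space $H^{1/2}$ of the circle, so $T_W$ is bounded on $\mathcal D$. It preserves $\mathcal D_0$, and $T_VT_W=T_{VW}$. If $J(\zeta)$ lies outside the ellipse, then the term with $\varphi(\zeta)$ in \eqref{E:Y} contributes nothing to $Y_\varphi[W](\zeta)$. Shrinking the ellipse and using $\sin\theta/(J(\zeta)-2\cos\theta)=\sum\zeta^k\sin k\theta$, we find
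\begin{equation}\label{E:YT}
Y_\varphi[W]=-T_W\varphi,\qquad Y_\varphi[W,W]=-\langle W^2,\varphi\rangle.
\end{equation}

The next inequality is obtained by exponentiation, as in \cite{fitzgerald:1972}.

\begin{proposition}\label{P:quadratic}
If $f\in S$ and $P$ is a test function, then $B[P]\in\mathcal D_0$ and
\[
-2\langle P^2,p\rangle\ge\|B[P]\|^2-(Y_p^2+Y_q^2)[P,P].
\]
\end{proposition}

\begin{proof}
The function $B[P]$ is odd and has real coefficients. By \eqref{E:grunsky} with $\xi_j=\langle P,z^j\rangle$ we have $\|B[P]\|^2\le2A[P,P]$. Since $e^{2A}=(1+Y_u)(1+Y_u^*)$,
\[
2Y_p+Y_p^2+Y_q^2-2A=\sum_{k\ge2}\frac{(2A)^k}{k!}.
\]
Up to any given degree $A$ is a sum of terms $a(z)a(\zeta)$, where $a$ has real coefficients, and so are its powers. Hence the right hand side has a positive semidefinite coefficient matrix. Evaluate it at $[P,P]$ and use \eqref{E:YT}.
\end{proof}

\section{Bombieri's constants}\label{S:constants}

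Let $n\ge2$. For $j,k\ge1$ put $\chi_{jk}=1$ if $|k-j|<n<j+k$ and $j+k+n$ is odd, and $\chi_{jk}=0$ otherwise. For a real sequence $y=(y_k)_{k\ge1}$ define
\begin{align}
Q_n(y)&=\sum_{j<k}\chi_{jk}(j+k)(y_k-y_j)^2\notag\\
&\quad+\sum_{k<n}k(n-k)y_k^2+2\sum_{j+k<n}(n-j-k)y_jy_k,\label{E:Qn}
\end{align}
where the last sum is over ordered pairs. With $y_0=0$ and $d_j=y_j-y_{j-1}$ we have $Q_2(y)=\sum_{j\ge1}(2j-1)d_j^2$. Set
\[
\lambda_n=\sup\left\{\frac{Q_n(y)}{Q_2(y)}:0<Q_2(y)<\infty\right\}.
\]
The second variation of the Koebe function, which we compute in Section~\ref{S:second}, gives

\begin{theorem}\label{T:local}
For every $n\ge2$ we have $c_n\ge1/\sigma_n\ge\lambda_n$.
\end{theorem}

Our main result is the converse for large $n$. It is proved in Section~\ref{S:global}.

\begin{theorem}\label{T:global}
There is an $n_0$ such that
\[
n-\Re a_n<\lambda_n(2-\Re a_2)
\]
for all $n\ge n_0$ and all $f\in S\setminus\{K\}$.
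\end{theorem}

\begin{remark}
For $n=3$ we have $Q_3=4d_1^2+\sum_{j\ge1}2j(d_j+d_{j+1})^2$. The equations for a critical point of $Q_3-\lambda Q_2$ are, apart from the first, the recurrence of the Legendre functions at $x=(\lambda-2)/2$. For $x>1$ its decaying solution is positive, and it satisfies the first equation exactly when $(x+1)/(x-1)=e$. This is the value $\lambda=4e/(e-1)$ of \cite{greiner.roth:2001}.
\end{remark}

We now determine the size of $\lambda_n$. This does not use the two theorems above. For fixed $k$ we have $\chi_{jk}=1$ exactly for $j=|n-k|+1,|n-k|+3,\dots,n+k-1$. Hence
\begin{equation}\label{E:chi}
\sum_j\chi_{jk}=\min(k,n),\qquad\sum_jj\chi_{jk}=nk.
\end{equation}

\begin{lemma}\label{L:rankone}
Let
\[
\ell(y)=\frac2n\sum_{k<n}(n-k)y_k,\qquad V(y)=\sum_{m\ge1}m\min\left(\frac mn,1\right)d_m^2.
\]
Then $V\le Q_2$ and $|Q_n(y)-\frac n2\ell(y)^2|\le Cn^3V(y)$.
\end{lemma}

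\begin{proof}
The first inequality is clear. In the first sum of \eqref{E:Qn} we use
\[
(y_k-y_j)^2\le(k-j)\sum_{j<m\le k}d_m^2.
\]
Given $m$, there are by \eqref{E:chi} at most $\min(m,n)^2$ pairs with $j<m\le k$ and $\chi_{jk}=1$. Each of them has $(j+k)(k-j)\le3n\max(m,n)$. So this sum is at most $3n^3V(y)$.

Let $E(y)$ be the total of the other two sums in \eqref{E:Qn}, minus $\frac n2\ell(y)^2$. The bilinear form belonging to $E$, evaluated at $y$ and $(1,1,\dots)$, equals
\[
\sum_{k<n}(n-k)\bigl[k+(n-k-1)-(n-1)\bigr]y_k=0.
\]
Thus $E$ does not change if we replace each $y_k$ by $y_k-y_n$. By the Cauchy--Schwarz inequality and the dual Hardy inequality \cite[Theorem 331]{hlp:1952},
\[
|E(y)|\le Cn^2\sum_{k<n}(y_k-y_n)^2\le Cn^2\sum_{m\le n}m^2d_m^2\le Cn^3V(y).\qedhere
\]
\end{proof}

\begin{proposition}\label{P:size}
As $n\to\infty$,
\[
\lambda_n=\frac{n^3}{4}\left(\log n+\gamma+\log4-\frac{25}{12}\right)+O\left(\frac{n^3}{\log n}\right).
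\]
\end{proposition}

\begin{proof}
We have $\ell(y)=\sum_{m\le n}\omega_md_m$ with $\omega_m=(n-m)(n-m+1)/n$. So the maximum of $\ell^2$ on $\{Q_2=1\}$ is
\[
s_n=\sum_{m\le n}\frac{\omega_m^2}{2m-1}.
\]
It is attained at the sequence $y^0$ with $d_m=\omega_m/((2m-1)\sqrt{s_n})$ for $m\le n$ and $d_m=0$ for $m>n$. Put $x_m=(2m-1)/(2n)$. Then $\omega_m^2=n^2(1-x_m)^4+O(1)$, and
\begin{align}
s_n&=n^2\sum_{m\le n}\frac1{2m-1}+\frac{n^2}2\int_0^1\frac{(1-x)^4-1}{x}\ dx+O(n)\notag\\
&=\frac{n^2}{2}\left(\log n+\gamma+\log4-\frac{25}{12}\right)+O(n).\notag
\end{align}
Since $\omega_m\le n$, we have $V(y^0)\le n^2/s_n\le C/\log n$. Lemma~\ref{L:rankone} now gives $\lambda_n\ge ns_n/2-Cn^3/\log n$.

Conversely, let $Q_2(y)=1$ and write $y=\alpha y^0+y'$, with $y'$ orthogonal to $y^0$ for $Q_2$. Then $\ell(y)^2=\alpha^2s_n$ and $V(y)\le2V(y^0)+2(1-\alpha^2)$. Hence
\[
Q_n(y)\le\frac{ns_n}2+\frac{Cn^3}{\log n}-(1-\alpha^2)\left(\frac{ns_n}2-Cn^3\right),
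\]
and the last factor is positive for large $n$.
\end{proof}

Combining the proposition with Theorems~\ref{T:local} and \ref{T:global} we obtain the answer to Hayman's question.

\begin{corollary}
For $n\ge n_0$ we have $c_n=1/\sigma_n=\lambda_n$, and equality holds in \eqref{E:bombieri} only for $f=K$. In particular,
\[
c_n=\frac{n^3}{4}\left(\log n+\gamma+\log4-\frac{25}{12}\right)+O\left(\frac{n^3}{\log n}\right),\quad n\to\infty.
\]
\end{corollary}

\section{The second variation}\label{S:second}

Fix $n\ge2$. For $F$ analytic near $0$ let $\Phi(F)$ be $(-1)^{n-1}$ times the coefficient of $z^{2n}$ in $F/J^2$. Then
\begin{equation}\label{E:Phi}
\Phi\bigl((-z^2)^k\bigr)=\max(n-k,0),\quad k\ge0,
\end{equation}
and $\Phi(F^*)=\overline{\Phi(F)}$. Let $U_{n-1}$ be the Chebyshev polynomial with $U_{n-1}(\cos\phi)=\sin n\phi/\sin\phi$, and put
\[
G(w)=\frac{n-U_{n-1}(1-w^2/2)}{w^2},\qquad\Psi(s)=\frac1{(1+s)^2}-1+2s-3s^2.
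\]
The even polynomial $G$ is nonnegative on $[-2,2]$, and $\Psi(s)=-4s^3+5s^4-\cdots$.

\begin{lemma}\label{L:expansion}
For every $f\in S$,
\[
n-\Re a_n=-2\langle G,p\rangle+3\Phi\left(\frac{q^2-p^2}{J^2}\right)-\Re\Phi\bigl(\Psi(u/J)\bigr).
\]
\end{lemma}

\begin{proof}
From $f(-z^2)=-H^{-2}$ we get $a_n=\Phi((1+u/J)^{-2})$. So it suffices to show that $\Phi(\varphi/J)=-\langle G,\varphi\rangle$ for odd $\varphi$. Both sides depend on finitely many coefficients of $\varphi$. It is therefore enough to consider
\[
\varphi=\frac J{J^2-x^2}=\sum_{k\text{ odd}}U_{k-1}(x/2)z^k,\quad0<x<2.
\]
Here $\langle G,\varphi\rangle=G(x)$ by the residue theorem. On the other hand,
\begin{align}
\frac{\varphi}{J^3}&=\frac1{x^2}\left(\frac1{J^2-x^2}-\frac1{J^2}\right)\notag\\
&=\frac1{x^2}\sum_{k\ge1}(-1)^{k-1}\bigl(U_{k-1}(1-x^2/2)-k\bigr)z^{2k},\notag
\end{align}
and so $\Phi(\varphi/J)=-G(x)$.
\end{proof}

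To $b\in\mathcal D_0$ we associate the real sequence $y$ given by $b/J=-\sum_{j\ge1}y_j(-z^2)^j$. Then $b_{2j-1}=(-1)^{j-1}d_j$. Thus $\|b\|^2=Q_2(y)$, and every $y$ with $Q_2(y)<\infty$ arises in this way.

\begin{lemma}\label{L:form}
For $b\in\mathcal D_0$ we have $(T_Gb,b)+3\Phi(b^2/J^2)=Q_n(y)$.
\end{lemma}

\begin{proof}
Both sides are continuous on $\mathcal D_0$, the right hand side by Lemma~\ref{L:rankone}. Since $\sum1/(2j-1)$ diverges, the functional $\sum d_j$ is unbounded on the polynomials in $\mathcal D_0$, and its kernel is dense. So we may assume that $y$ has finite support.

Let $\phi=2\theta-\pi$ and $x=2\cos\theta=-2\sin(\phi/2)$. Put $\mathsf s=\sum y_j\sin j\phi$, $\mathsf c=\sum y_j\cos j\phi$ and $U=\sin n\phi/\sin\phi$. Then $b(e^{i\theta})=-x(\mathsf c+i\mathsf s)$ and $x^2G(x)=n-U$. Hence $\tilde b=-x\mathsf s$ and $\sum kb_k\sin k\theta=2(x\mathsf c)'$, where the prime denotes $d/d\phi$. By Parseval's formula,
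\begin{equation}\label{E:parseval}
(T_Gb,b)=-\frac2\pi\int_{-\pi}^\pi(n-U)\,\mathsf s\,\mathsf c'\ d\phi-\frac1\pi\int_{-\pi}^\pi(n-U)\cot\frac\phi2\ \mathsf s\,\mathsf c\ d\phi.
\end{equation}
We have $U\sin k\phi=\sum_j\chi_{jk}\sin j\phi$. So the first term on the right equals
\[
2n\sum_kky_k^2-\sum_{j,k}\chi_{jk}(j+k)y_jy_k,
\]
which by \eqref{E:chi} is the total of the first two sums in \eqref{E:Qn}. Next,
\[
(n-U)\cot\frac\phi2=2\sum_{m<n}(n-m)\sin m\phi,\qquad2\,\mathsf s\,\mathsf c=\sum_{j,k}y_jy_k\sin(j+k)\phi.
\]
So the second term in \eqref{E:parseval}, including its sign, is $-\sum_{j+k<n}(n-j-k)y_jy_k$. By \eqref{E:Phi} this equals $-\Phi(b^2/J^2)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{L:commutator}
If $b\in\mathcal D_0$ and $P$ is a test function, then
\[
\|T_Pb\|^2=(T_{P^2}b,b)+Y_b^2[P,P].
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $b$ is a polynomial. Write $Y_b^2[P,P]$ as a double integral, with $w$ on an inner and $\hat w$ on an outer ellipse, and mark values at $\hat w$ by a hat. We have
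\[
(b-\hat b)^2P\hat P-b\hat b(P-\hat P)^2=b^2P\hat P+\hat b^2P\hat P-b\hat bP^2-b\hat b\hat P^2.
\]
Divide by $(2\pi i)^2(w-\hat w)^2$ and integrate. On the right, the second term vanishes on integration in $w$, and the third on integration in $\hat w$. By Cauchy's formula the first and the fourth together give
\[
\frac1{2\pi i}\oint\left(b^2P\frac{dP}{dw}+P^2b\frac{db}{dw}\right)dw=0.
\]
Since $(P-\hat P)/(w-\hat w)$ is analytic, we may now shrink both ellipses as in \eqref{E:pairing}. This gives
\[
Y_b^2[P,P]=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi\tilde b(\theta)\tilde b(\hat\theta)(P-\hat P)^2\frac{\sin\theta\sin\hat\theta}{(\cos\theta-\cos\hat\theta)^2}\ d\theta\,d\hat\theta,
\]
where now $P=P(2\cos\theta)$ and $\hat P=P(2\cos\hat\theta)$. On the other hand, Douglas' formula
\[
\|\varphi\|^2=\frac1{2\pi^2}\int_{-\pi}^\pi\!\int_{-\pi}^\pi\frac{(\tilde\varphi(\theta)-\tilde\varphi(\hat\theta))^2}{2-2\cos(\theta-\hat\theta)}\ d\theta\,d\hat\theta,\quad\varphi\in\mathcal D_0,
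\]
and its polarization yield
\[
\|T_Pb\|^2-(T_{P^2}b,b)=\frac1{2\pi^2}\int_{-\pi}^\pi\!\int_{-\pi}^\pi\frac{\tilde b(\theta)\tilde b(\hat\theta)(P-\hat P)^2}{2-2\cos(\theta-\hat\theta)}\ d\theta\,d\hat\theta.
\]
The two expressions agree, because $\tilde b$ is odd and
\[
\frac1{2-2\cos(\theta-\hat\theta)}-\frac1{2-2\cos(\theta+\hat\theta)}=\frac{\sin\theta\sin\hat\theta}{(\cos\theta-\cos\hat\theta)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}]
Let $b\ne0$ be a polynomial in $\mathcal D_0$. Following \cite{bombieri:1967} we perturb the driving function of $K$. With $\mathcal P_k$ the Legendre polynomials, put
\[
\vartheta(s)=\sum_{k\ge0}(2k+1)b_{2k+1}\mathcal P_k(2s-1),\qquad\kappa(t)=\exp\bigl(i\tau\vartheta(e^{-t})\bigr),
\]
where $\tau$ is real. Then $\int_0^1\vartheta^2\,ds=\|b\|^2$. Let $v=v(t;z)$ solve the Loewner equation
\[
\frac{\partial v}{\partial t}=-v\,\frac{1-\kappa v}{1+\kappa v},\quad v(0;z)=z.
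\]
Then $e^tv$ and $f_\tau=\lim_{t\to\infty}e^tv$ belong to $S$, \cite[Section 3.4]{duren:1983}. Differentiating $\log(e^tK(v))$ in $t$ we find
\begin{equation}\label{E:loewner}
\log\frac{f_\tau(z)}{K(z)}=\int_0^\infty\frac{2(\kappa-1)v}{(1-v)(1+\kappa v)}\ dt.
\end{equation}
Let $u,p,q,\varepsilon,B$ be the quantities belonging to $f_\tau$. The coefficient of $z$ in \eqref{E:loewner} gives $a_2=2\int_0^\infty e^{-t}\kappa\,dt$. Hence $\varepsilon/\tau^2\to\|b\|^2$ as $\tau\to0$.

For $\tau=0$ we have $K(v)=e^{-t}K(z)$ and $v/(1-v^2)=K(v)(1+4K(v))^{-1/2}$. Evaluate \eqref{E:loewner} at $-z^2$ and substitute $s=e^{-t}$. By dominated convergence,
\[
\lim_{\tau\to0}\frac{u(z)}{i\tau}=\int_0^1\frac{\vartheta(s)\ ds}{\sqrt{J(z)^2-4s}}=\sum_{k\ge0}z^{2k+1}\int_0^1\vartheta(s)\mathcal P_k(2s-1)\ ds=b(z),
\]
locally uniformly. Thus $p/\tau\to0$, $q/\tau\to b$ and $B/\tau\to Y_b$.

Apply Proposition~\ref{P:quadratic} with $P=(1+G)^{1/2}$. By \eqref{E:YT}, Fatou's lemma and Lemma~\ref{L:commutator},
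\[
\liminf_{\tau\to0}\frac{\varepsilon-2\langle G,p\rangle}{\tau^2}\ge\|T_Pb\|^2-Y_b^2[P,P]=\|b\|^2+(T_Gb,b).
\]
Lemmas~\ref{L:expansion} and \ref{L:form} now show that $\liminf_{\tau\to0}(n-\Re a_n)/\tau^2\ge Q_n(y)$. Therefore $1/\sigma_n\ge Q_n(y)/Q_2(y)$, and the theorem follows since polynomials are dense in $\mathcal D_0$.
\end{proof}

\section{The global inequality}\label{S:global}

Throughout this section $n$ exceeds a sufficiently large absolute constant, and $L=\log n$. To prove Theorem~\ref{T:global} we assume that $f\in S\setminus\{K\}$ satisfies
\begin{equation}\label{E:assumption}
n-\Re a_n\ge\lambda_n\varepsilon,
\end{equation}
and derive a contradiction. Put
\[
\delta=n\sqrt{\varepsilon L}.
\]
Since $f\ne K$ and $n-\Re a_n\le2n$, Proposition~\ref{P:size} gives $0<\delta\le3$.

Let $h=72/n$. For $j=1,\dots,5$ let $\Delta_j$ be the disk $|z|\le1-jh$ and $\Gamma_j$ its boundary. By \eqref{E:area} and the Cauchy--Schwarz inequality,
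\begin{equation}\label{E:sup}
|u|,|u^*|,|p|,|q|\le\sqrt{\varepsilon L}=\frac\delta n\quad\text{and}\quad|q'|\le\frac{\sqrt\varepsilon}h\quad\text{on }\Delta_1.
\end{equation}
The critical points $\pm1$ of $J$ make a weight necessary. We set
\[
\Theta(z)=|1-z^2|,\qquad|\varphi|_j=\max_{\Delta_j}\Theta|\varphi|=\max_{\Gamma_j}\Theta|\varphi|.
\]
On $\Delta_1$ both $\Theta$ and $|1+z^2|$ lie between $h$ and $2$, and their sum is at least $2$. Also $|J|\ge|1+z^2|$. Splitting $\Gamma_j$ according to whether $\Theta\le1$, we find
\begin{equation}\label{E:integrals}
\int_{\Gamma_j\cap\{\Theta\le1\}}\frac{|dz|}{|1+z^2|^2\Theta}\le CL,\qquad\int_{\Gamma_j}\frac{|dz|}{|1+z^2|^2\Theta}\le Cn.
\end{equation}
Since $|z|^{-2n}\le C$ on $\Gamma_j$, Cauchy's formula gives, for $F$ analytic on $\Delta_j$,
\begin{equation}\label{E:Phibound}
|\Phi(F)|\le C\int_{\Gamma_j}\frac{|F|\,|dz|}{|1+z^2|^2}\le Cn|F|_j.
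\end{equation}

Let $c$ stand for either $\lambda_n$ or $\lambda_n/2$. For $w=J(z)$ we have
\[
U_{n-1}(1-w^2/2)=(-1)^{n-1}\sum_{k=0}^{n-1}z^{2(n-1-2k)}.
\]
So $|G(w)|\le Cn/|w|^2$ on each ellipse $J(\Gamma_j)$. By the maximum principle $|G|\le Cn^3\le c/2$ on and inside $J(\Gamma_5)$. Hence
\[
P=(1-G/c)^{1/2}
\]
and $1/P$ are test functions, analytic on and inside all five ellipses. Let $W$ be $P-1$ or $1/P-1$. Then $|W|\le C/(Ln^2|w|^2)$ on the ellipses. Since $|dw|\le C\Theta|dz|$, we get
\begin{equation}\label{E:Wbound}
|\langle W,F\rangle|\le\frac C{Ln^2}\int_{\Gamma_j}\frac{|F|\Theta\,|dz|}{|1+z^2|^2}\le\frac C{Ln}\max_{\Gamma_j}\Theta^2|F|.
\end{equation}
Note that $\langle P,F\rangle=\langle P-1,F\rangle$ if $F$ is divisible by $z^2$.

We have $c\varepsilon+2\langle G,p\rangle=-2c\langle P^2,p\rangle$. Thus Lemma~\ref{L:expansion} and Proposition~\ref{P:quadratic} give the basic inequality
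\begin{align}
c\varepsilon-(n-\Re a_n)&\ge c\|B[P]\|^2-c\,Y_q^2[P,P]-3\Phi(q^2/J^2)\notag\\
&\quad-c\,Y_p^2[P,P]+3\Phi(p^2/J^2)+\Re\Phi\bigl(\Psi(u/J)\bigr).\label{E:basic}
\end{align}
The following lemmas estimate its terms.

\begin{lemma}\label{L:divided}
Let $\varphi,\psi$ be analytic in $\mathbb D$, let $j\le4$, and let $z,\zeta\in\Delta_{j+1}$. Then
\begin{equation}\label{E:divided}
|Y_\varphi(z,\zeta)|\le\frac{6\max_{\Delta_j}|\varphi|}{h\max(\Theta(z),\Theta(\zeta))},\qquad|Y_\varphi(z,\zeta)|\le\frac{8|\varphi|_j}{h\,\Theta(z)\Theta(\zeta)}.
\end{equation}
Furthermore,
\begin{equation}\label{E:bilinear}
|\Phi(\varphi\psi/J^2)|\le Cn^3|\varphi|_4|\psi|_4,\qquad c\,|(Y_\varphi Y_\psi)[P,P]|\le\frac{Cn^3}L|\varphi|_4|\psi|_4.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=\max_{\Delta_j}|\varphi|$. Since $|\varphi'|\le\mu/h$ on $\Delta_{j+1}$,
\[
\left|\frac{\varphi(z)-\varphi(\zeta)}{z-\zeta}\right|\le\frac{3\mu}{|z-\zeta|+h}.
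\]
The numbers $|z-\zeta|+h$ and $|1-z\zeta|$ are at least $h$. Their sum is at least $\Theta(z)$, because $1-z^2=1-z\zeta+z(\zeta-z)$, and likewise at least $\Theta(\zeta)$. So their product is at least $\frac h2\max(\Theta(z),\Theta(\zeta))$, which gives the first inequality in \eqref{E:divided}. For the second, apply the first to $g=(1-z^2)\varphi$ and use
\[
\varphi(z)-\varphi(\zeta)=\frac{g(z)-g(\zeta)}{1-z^2}+\frac{g(\zeta)(z^2-\zeta^2)}{(1-z^2)(1-\zeta^2)}.
\]

The first inequality in \eqref{E:bilinear} follows from \eqref{E:Phibound} and $|J|^2\Theta\ge h^2$. The function $Y_\varphi Y_\psi$ is divisible by $z^2\zeta^2$, so in the second we may replace $P$ by $P-1$. We use \eqref{E:Wbound} on $\Gamma_5$ in both variables, and then \eqref{E:divided}. This gives the bound $Cc(Ln)^{-2}n^2|\varphi|_4|\psi|_4$, as claimed.
\end{proof}

Next we show that $p$ is of second order.

\begin{lemma}\label{L:p}
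We have $|p|_2\le C\delta^2/(n\sqrt L)$.
\end{lemma}

\begin{proof}
The matrix $[A_{jk}]$ is positive semidefinite, with $A_{1k}=-p_k$ and $A_{11}=\varepsilon/2$. Hence $|p(z)|^2\le\frac\varepsilon2A(z,\bar z)$. If $z\in\Gamma_1$ is not real, then by \eqref{E:sup}
\[
A(z,\bar z)=\log|1+Y_u(z,\bar z)|\le\frac{\Im p(z)}{\Im J(z)}+\frac{\varepsilon L}{2(\Im J(z))^2},
\]
where we used $\log|1+Y|\le\Re Y+|Y|^2/2$. Thus $s=|p(z)\Im J(z)|$ satisfies $s^2\le\varepsilon s/2+\varepsilon^2L/4$, and so $s\le\varepsilon\sqrt L$.

With $r=1-h$ we have $|\Im J(z)|\ge h|\Im z|\ge h|r^2-z^2|/2$ on $\Gamma_1$. Therefore
\[
|(r^2-z^2)p(z)|\le2\varepsilon\sqrt L/h
\]
on $\Gamma_1$, and hence on $\Delta_1$. On $\Delta_2$ we have $|r^2-z^2|\ge h$, and so $\Theta\le3|r^2-z^2|$. The lemma follows.
\end{proof}

The second variation will be evaluated at the function
\[
b=-T_{1/P}B[P]\in\mathcal D_0.
\]
It differs from $q$ by a term of third order.

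\begin{lemma}\label{L:b}
We have $|b-q|_4\le C\delta^3/(nL)$.
\end{lemma}

\begin{proof}
Put $g=(B-Y_q)[P]\in\mathcal D_0$. By \eqref{E:YT}, $b-q=-T_{1/P}g$. Since $B-Y_q$ is divisible by $z^2\zeta^2$, we also have $g=(B-Y_q)[P-1]$. By \eqref{E:sup} and \eqref{E:divided}, the functions $Y_u$, $Y_u^*$ and $Y_q$ are bounded on $\Delta_2\times\Delta_2$ by
\[
\eta(z,\zeta)=\frac{\delta}{12\max(\Theta(z),\Theta(\zeta))}.
\]

Let $z,\zeta\in\Gamma_3$, and suppose first that $\eta(z,\zeta)\le1/4$. Since $\Theta(sz)\ge\Theta(z)/2$ for $0\le s\le1$, we have $\eta\le1/2$ on the segment from $(0,0)$ to $(z,\zeta)$. So $X$ and $X^*$ are the principal logarithms of $1+Y_u$ and $1+Y_u^*$ at $(z,\zeta)$, and
\[
B=\frac{X-X^*}{2i}=Y_q-Y_pY_q+O(\eta^3).
\]
By Lemma~\ref{L:p} and \eqref{E:divided}, $|Y_p|\le C\delta^2/(\Theta(z)\Theta(\zeta))$. Thus
\begin{equation}\label{E:cubic}
|B-Y_q|\le\frac{C\delta^3}{\Theta(z)^2\Theta(\zeta)}.
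\end{equation}
Suppose next that $\eta(z,\zeta)>1/4$. Then $\Theta(z)<\delta/3\le1$, and \eqref{E:Xbound} gives $|B-Y_q|\le2L+\eta\le CL\eta^3$. So in this case \eqref{E:cubic} holds with an additional factor $L$. By \eqref{E:Wbound} and both parts of \eqref{E:integrals},
\[
|g|_3\le\frac{C\delta^3}{Ln^2}(n+L^2)\le\frac{C\delta^3}{nL}.
\]
Finally, $T_{1/P}g=g-Y_g[1/P-1]$. By \eqref{E:divided} and \eqref{E:Wbound} on $\Gamma_4$ we have $|Y_g[1/P-1]|_4\le C|g|_3/L$, and the lemma follows.
\end{proof}

It remains to find the main part of the nonlinear terms. Let $z_0=i(1-2h)$ and put
\[
\tau=\frac{q(z_0)}{z_0},\qquad x=n\tau.
\]
These numbers are real, because $q$ is odd and has real coefficients. By \eqref{E:sup}, $|x|\le2\delta\le6$.

\begin{lemma}\label{L:main}
There is an absolute constant $c_0>0$ such that
\[
\Re\Phi\bigl(\Psi(u/J)\bigr)\ge c_0nx^4-\frac{Cn\delta^4}{\sqrt L}.
\]
Furthermore, $3\Phi(q^2/J^2)\le nx^2/2+Cn\delta^2/\sqrt L$.
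\end{lemma}

\begin{proof}
Let $\alpha=p/J$, $\beta=q/J$ and $\beta_0=\tau z/J$. On $\Delta_2$ all three are bounded by $\delta/36\le1/12$. By Lemma~\ref{L:p}, $|\alpha|_2\le C\delta^2/\sqrt L$.

The function $q-\tau z$ vanishes at $\pm z_0$, and by \eqref{E:sup} its derivative is bounded by $C\delta/\sqrt L$ on $\Delta_2$. If $z\in\Gamma_2$ and $\Im z\ge0$, then $|z-z_0|\le2|z-i|\le2|J(z)|$, and similarly for $-z_0$ in the lower half-plane. Hence
\begin{equation}\label{E:beta}
|\beta-\beta_0|\le C\delta/\sqrt L\quad\text{on }\Gamma_2.
\end{equation}
Set
\[
F(\alpha,\beta)=\tfrac12\bigl(\Psi(\alpha+i\beta)+\Psi(\alpha-i\beta)\bigr),
\]
so that $\Re\Phi(\Psi(u/J))=\Phi(F(\alpha,\beta))$. Now $\Psi$ vanishes to third order and $F(0,\cdot)$ to fourth order at $0$. Therefore
\[
|F(\alpha,\beta)-F(0,\beta_0)|\le C\delta^2|\alpha|+C\delta^3|\beta-\beta_0|\quad\text{on }\Gamma_2.
\]
By \eqref{E:Phibound} and \eqref{E:beta} it follows that
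\begin{align}
\Re\Phi(\Psi(u/J))&=\Re\Phi(\Psi(i\beta_0))+O(n\delta^4/\sqrt L),\notag\\
\Phi(\beta^2)&=\Phi(\beta_0^2)+O(n\delta^2/\sqrt L).\notag
\end{align}

The terms with $\beta_0$ can be computed exactly. From
\[
\frac1{(J+i\tau z)^2}=\frac{z^2}{(1+(1+i\tau)z^2)^2}
\]
we get $\Phi((1+i\beta_0)^{-2})=n(1+i\tau)^{n-1}$, identically in $\tau$. Comparing powers of $\tau$ gives $3\Phi(\beta_0^2)=n\binom{n-1}2\tau^2\le nx^2/2$ and
\begin{align}
\Re\Phi(\Psi(i\beta_0))&=n\sum_{k\ge2}(-1)^k\binom{n-1}{2k}\tau^{2k}\notag\\
&=n\left(\cos x-1+\frac{x^2}2\right)+O(x^4).\notag
\end{align}
Here we used $|x|\le6$ and $\binom{n-1}m=(1+O(m^2/n))n^m/m!$, which is valid for all $m$. The function $(\cos x-1+x^2/2)/x^4$ extends to a positive continuous function on $[-6,6]$, and this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:global}]
By \eqref{E:bilinear} and Lemma~\ref{L:p}, the two terms of \eqref{E:basic} that are quadratic in $p$ are $O(n\delta^4/L)$. Also $|q|_4\le2\delta/n$ by \eqref{E:sup}.

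First take $c=\lambda_n/2$. By \eqref{E:assumption} and Proposition~\ref{P:size}, the left hand side of \eqref{E:basic} is at most $-\lambda_n\varepsilon/2\le-n\delta^2/9$. On the right we discard $c\|B[P]\|^2$ and use \eqref{E:bilinear}, Lemma~\ref{L:main} and $\delta\le3$. We obtain
\[
-\frac{n\delta^2}9\ge-\frac{nx^2}2-\frac{Cn\delta^2}{\sqrt L}.
\]
Hence, for large $n$,
\begin{equation}\label{E:phase}
|x|\ge\delta/3.
\end{equation}

Now take $c=\lambda_n$, which does not affect $x$. Consider the symmetric bilinear form
\[
R(\varphi,\psi)=c\,(Y_\varphi Y_\psi)[P,P]+3\Phi(\varphi\psi/J^2).
\]
Since $B[P]=-T_Pb$ and $cP^2=c-G$, Lemmas~\ref{L:commutator} and \ref{L:form} give
\begin{align}
c\|B[P]\|^2&=c\|b\|^2-(T_Gb,b)+c\,Y_b^2[P,P]\notag\\
&=\lambda_nQ_2(y)-Q_n(y)+R(b,b)\ge R(b,b),\notag
\end{align}
where $y$ is the sequence associated with $b$. So the first three terms on the right of \eqref{E:basic} add up to at least
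\[
R(b,b)-R(q,q)=R(b-q,b+q).
\]
By \eqref{E:bilinear} and Lemma~\ref{L:b} this is $O(n\delta^4/L)$. Inserting Lemma~\ref{L:main} and \eqref{E:phase} into \eqref{E:basic}, we conclude that
\[
\lambda_n\varepsilon-(n-\Re a_n)\ge n\delta^4\left(\frac{c_0}{81}-\frac C{\sqrt L}\right).
\]
The right hand side is positive once $n$ exceeds an absolute constant. This contradicts \eqref{E:assumption}.
\end{proof}

\end{document}
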